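\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{An asymptotically optimal Miyaoka inequality for curves on open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a smooth complex projective surface $X$, with $K_X+D$ pseudo-effective. For irreducible curves $C$ with arbitrary singularities we prove a sequence of Bogomolov--Miyaoka--Yau type inequalities whose first term is the inequality of Miyaoka and Sabatino. In the limit the coefficient of $C^2$ is divided by four, and the limiting coefficient is optimal. When $K_X+D$ is nef and big, we deduce an explicit bound for $(K_X+D)\cdot C$, linear in the Euler number of the open curve, provided that $3(K_X+D)^2>e_{X\setminus D}$. If $(K_X+D)^2\ge 2e_{X\setminus D}$, the bound has the conjectured optimal slope $2+\varepsilon$. If this inequality is strict, the slope is smaller than $2$.
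\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a theorem of Bogomolov \cite{B}, curves of given geometric genus on a minimal surface of general type with $c_1^2>c_2$ have bounded degree. Miyaoka \cite{M08} made the bound explicit by means of a quadratic inequality between the canonical degree, the genus and the self-intersection of a curve. Sabatino \cite{Sa} extended both the inequality and the bound to open surfaces.

The qualitative problem has since advanced considerably. From a geometric inequality announced by OpenAI, Guo, Hou and Xie \cite[Theorem 1.2]{GHX} deduce that every surface of log general type contains only finitely many non-hyperbolic curves. We know that inequality only through \cite{GHX}, and we claim no novelty for qualitative boundedness. Our concern is with the constants. We determine the optimal leading coefficient in the Miyaoka--Sabatino inequality, and we keep all the other terms explicit.

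A \emph{pair} $(X,D)$ consists of a smooth connected complex projective surface and a reduced simple normal crossing divisor, possibly empty.

\begin{definition}
Let $(X,D)$ be a pair and let $C\not\subset D$ be an irreducible curve with normalization $\eta\colon\widetilde C\to X$. Write $e_{X\setminus D}$ and $e_{C\setminus D}$ for the topological Euler numbers of $X\setminus D$ and $\widetilde C\setminus\eta^{-1}(D)$. Put
\[
K=K_X+D,\qquad \delta=3e_{X\setminus D}-K^2,\qquad \chi_C=\max\{0,-e_{C\setminus D}\}.
\]
As in \cite{Sa}, we call $C$ a \emph{smooth $D$-rational curve} if $C\cong\mathbb P^1$ and $D\cdot C\le1$.
\end{definition}

Recall that $\delta\ge0$ when $K$ is pseudo-effective (see Lemma \ref{lem:bmy}).

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a pair with $K$ pseudo-effective. Let $C\not\subset D$ be an irreducible curve which is not a smooth $D$-rational curve and satisfies $2K\cdot C>3\chi_C$. Then, for every integer $n\ge1$,
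\begin{equation}\label{eq:main}
(2K\cdot C-3\chi_C)^2\ \le\ \frac{n+3}{2n}\,\delta\left[C^2+\binom{n+2}{2}(K\cdot C-\chi_C)\right].
\end{equation}
\end{theorem}

\begin{remark}
For $e_{C\setminus D}\le0$, the case $n=1$ is the inequality of \cite[Theorem 1.1(ii)]{Sa}, and of \cite[Theorem 1.3(ii)]{M08} if $D=0$. There the coefficient of $\delta C^2$ is $2$. In \eqref{eq:main} it tends to $1/2$. In terms of the polynomial in $\alpha$ of \cite[Theorem 1.1(i)]{Sa}, the term $\frac12\alpha^2C^2$ becomes $\frac18\alpha^2C^2$ in the limit.
\end{remark}

The Hodge index theorem turns \eqref{eq:main} into a bound for the log canonical degree.

\begin{theorem}\label{thm:bound}
Let $(X,D)$ be a pair with $K$ nef and big, and put $\tau=\sqrt{\delta/(2K^2)}$. For every irreducible curve $C\not\subset D$ and every $n\ge1$,
\begin{equation}\label{eq:bound}
\Bigl(2-\tau-\frac{3\tau}{2n}\Bigr)K\cdot C\ \le\ 3\chi_C+\frac{\tau}{4}(n+1)(n+2)K^2 .
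\end{equation}
In particular, if $3K^2>e_{X\setminus D}$, that is, if $\tau<2$, then
\begin{equation}\label{eq:slope}
K\cdot C\le\frac{3}{2-\tau}\,\chi_C+O\bigl(\chi_C^{2/3}+1\bigr),
\end{equation}
with an effective constant depending only on $K^2$ and $e_{X\setminus D}$.
\end{theorem}

In this notation the bounds of \cite[Theorem 1.1]{M08} and \cite[Theorem 1.2(i)]{Sa} have slope $3/(2-2\tau)$, and they require $K^2>e_{X\setminus D}$.

Autissier, Chambert-Loir and Gasbarri \cite{ACG} showed that no slope smaller than $2$ is valid on all surfaces of general type. The geometric analogue of Vojta's conjecture, in its form with the factor $\dim X$, predicts the slope $2+\varepsilon$. The earlier bounds reach this slope only for $K^2\ge\frac83e_{X\setminus D}$. We obtain it for $K^2\ge2e_{X\setminus D}$, which for $D=0$ means non-negative signature.

\begin{corollary}\label{cor:two}
Suppose that $K$ is nef and big and that $K^2\ge2e_{X\setminus D}$. For every irreducible curve $C\not\subset D$ and every $n\ge1$,
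\[
K\cdot C\le\Bigl(2+\frac{2}{2n-1}\Bigr)\chi_C+\frac{n(n+1)(n+2)}{6(2n-1)}\,K^2 .
\]
If $K^2>2e_{X\setminus D}$, the slope in \eqref{eq:slope} is smaller than $2$. In that case $K\cdot C\le2\chi_C$ whenever $K\cdot C$ exceeds an effective constant depending only on $K^2$ and $e_{X\setminus D}$.
\end{corollary}

The examples of \cite{ACG} show that these constants are sharp.

\begin{proposition}\label{prop:sharp}
There are a surface $X$, with $D=0$, $K$ ample and $\tau=1/2$, and irreducible curves $C\subset X$ of unbounded degree such that
\[
K\cdot C=2\chi_C,\qquad (2K\cdot C-3\chi_C)^2=\tfrac14(K\cdot C)^2\ge\tfrac12\,\delta C^2 .
\]
Hence the slope in \eqref{eq:slope} is attained on $X$, and no inequality
$(2K\cdot C-3\chi_C)^2\le c\,\delta C^2+o\bigl((K\cdot C)^2\bigr)$ with $0\le c<1/2$ holds for these curves.
\end{proposition}

\begin{remark}
We do not obtain the slope $2+\varepsilon$ when $K^2<2e_{X\setminus D}$. We also do not know whether $3/(2-\tau)$ is optimal for $0<\tau<1/2$.
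\end{remark}

Our last statement concerns plane curves. It includes smooth boundaries, which never satisfy $K^2>e_{X\setminus D}$ when $K$ is ample.

\begin{corollary}\label{cor:plane}
Let $D\subset\mathbb P^2$ be a simple normal crossing curve of degree $m\ge4$ with at least $7-m$ components. Every irreducible curve $C\not\subset D$ satisfies
\[
(m-3)\deg C\le22\,\chi_C+1450\,(m-3)^2 .
\]
\end{corollary}

Miyaoka and Sabatino enlarge $\Omega=\Omega^1_X(\log D)$ by allowing a fractional pole in the conormal direction of $C$. We instead take the $n$-th symmetric power of Simpson's Higgs bundle $\Omega\oplus\cO_X$ \cite{Si}, and we allow a pole on a single line, the $n$-th power of the conormal line. As in the proof of Bogomolov's restriction theorem \cite[\S7.3]{HL}, a failure of \eqref{eq:main} makes the modified bundle unstable. We show that $C$ is then tangent to a multivalued foliation of controlled degree. Following \cite{B}, we pass to the surface on which the foliation is single-valued. There a rank two inequality gives a contradiction.

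\section{Preliminaries}

For a pair $(X,D)$ we write $\Omega=\Omega_X^1(\log D)$ and $T=\Omega^\vee$, so that $c_1(\Omega)=K$ and $c_2(\Omega)=e_{X\setminus D}$. For a torsion-free sheaf $F$ of rank $r>0$ we put
\[
\mu(F)=c_1(F)/r\in N^1(X)_{\mathbb R},\qquad \Delta(F)=c_1(F)^2-2r\ch_2(F).
\]
The \emph{positive cone} $\mathcal P$ consists of the classes of positive square and positive degree on an ample class. It is convex and its elements are big.

A \emph{graded Higgs sheaf} on $(X,D)$ is a torsion-free sheaf $E=\bigoplus_jE^j$ with $\cO_X$-linear maps $\theta\colon E^j\to E^{j-1}\otimes\Omega$ such that $\theta\wedge\theta=0$. A subsheaf $0\ne F\subsetneq E$ is \emph{admissible} if it is saturated, graded and $\theta$-invariant. If a finite group acts on all the data, we also require $F$ to be invariant under the group.

\subsection{Results used}
We rely on the following theorems.
\begin{enumerate}
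\item[(A)] No invertible subsheaf of $\Omega$ is big (Bogomolov--Sommese, \cite[Corollary 6.9]{EV}).
\item[(B)] For slopes with respect to a nonzero nef real class, maximal destabilizing subsheaves exist, minimal slopes are additive in tensor products of vector bundles, and symmetric powers of semistable bundles are semistable (\cite{GKP}; see also \cite[\S2]{CP}).
\item[(C)] If $K$ is pseudo-effective, then $c_1(I)\cdot H\le0$ for every subsheaf $I\subset\Sym^jT$ and every nef class $H$ \cite[Theorem 1.3]{CP}.
\item[(D)] A logarithmic Higgs sheaf which is slope semistable for an ample class has $\Delta\ge0$. For stable bundles this is \cite[Theorem 6.5]{Mo} with trivial parabolic structure. The general case follows by taking a Jordan--H\"older filtration and double duals, and applying the Hodge index theorem.
\end{enumerate}

\subsection{Higgs sheaves of negative discriminant}
The next lemma adapts \cite[Theorem 7.3.3]{HL} and its proof.

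\begin{lemma}\label{lem:unstable}
Let a finite group $G$ act on a pair, and let $E$ be a $G$-equivariant graded Higgs sheaf with $\Delta(E)<0$. Then $E$ has an admissible subsheaf $F$ with $\mu(F)-\mu(E)\in\mathcal P$.
\end{lemma}

\begin{proof}
We use induction on $r=\rk E$; the hypothesis excludes $r=1$. Fix a $G$-invariant ample class $A$. Let $\mathcal Z$ be the set of classes $\zeta_F=\mu(F)-\mu(E)$ with $F$ admissible and $\zeta_F\cdot A>0$. It is finite by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}.

By (D), $E$ is not semistable. Its maximal destabilizing Higgs subsheaf is unique, so it is preserved by $G$. It is also preserved by the automorphisms acting as $t^j$ on $E^j$, since these only rescale $\theta$. It is therefore admissible, and $\mathcal Z\neq\emptyset$.

Suppose that $\mathcal Z\cap\mathcal P=\emptyset$ and let $\zeta_F\in\mathcal Z$, so that $\zeta_F^2\le0$. With $r'=\rk F$ and $r''=r-r'$ we have
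\[
\frac{\Delta(F)}{r'}+\frac{\Delta(E/F)}{r''}=\frac{\Delta(E)}r+\frac{rr'}{r''}\,\zeta_F^2<0 .
\]
If $\Delta(F)<0$, induction gives an admissible $F_1\subset F$ with $\zeta_{F_1}\in\zeta_F+\mathcal P$. If $\Delta(E/F)<0$, it gives an admissible $F_1\supset F$ with $s=\rk(F_1/F)<r''$ and
\[
(r'+s)\zeta_{F_1}\in r'(1-s/r'')\zeta_F+\mathcal P .
\]
In both cases $\zeta_{F_1}$ belongs to $\mathcal Z$ and to $\mathbb R_{>0}\zeta_F+\mathcal P$. Since $\mathcal Z$ is finite, iteration produces $\zeta\in\mathcal Z$ and $c>0$ with $(1-c)\zeta\in\mathcal P$. As $\zeta\cdot A>0$, we get $c<1$ and $\zeta\in\mathcal P$, a contradiction.
\end{proof}

This implies Miyaoka's inequality for sheaves of logarithmic forms \cite{M84} in the form we need.

\begin{lemma}\label{lem:bmy}
Let $V\subset\Omega$ be a locally free subsheaf of rank two with $c_1(V)$ pseudo-effective. Then $\Delta(V\oplus\cO_X)=2\bigl(3c_2(V)-c_1(V)^2\bigr)\ge0$.
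\end{lemma}

\begin{proof}
The inclusion $V\to\cO_X\otimes\Omega$ makes $V\oplus\cO_X$ a graded Higgs bundle. Its admissible subsheaves are $\cO_X$ and the sheaves $M\oplus\cO_X$ with $M\subset V$ saturated and invertible. If $\Delta<0$, then $-c_1(V)/3$ or $M/2-c_1(V)/3$ is big. The first is impossible, and the second contradicts (A).
\end{proof}

\subsection{Symmetric powers}
Let $\cE_n=\Sym^n(\Omega\oplus\cO_X)=\bigoplus_{j=0}^n\Sym^j\Omega$, with Higgs field given by $\theta(\omega^j)=j\,\omega^{j-1}\otimes\omega$. Its rank is $r=\binom{n+2}2$. We shall use the inequality $r\ge3n$, which follows from $r-3n=(n-1)(n-2)/2$.

If $x_1,x_2$ are the Chern roots of $\Omega$, those of $\cE_n$ are $i_1x_1+i_2x_2$ with $i_1,i_2\ge0$ and $i_1+i_2\le n$. On this set of indices, $i_1$ and $i_2$ have mean $n/3$, variance $n(n+3)/18$ and covariance $-n(n+3)/36$. Therefore
\begin{equation}\label{eq:chern}
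\mu(\cE_n)=\frac n3K,\qquad\Delta(\cE_n)=\frac{n(n+3)r^2}{18}\,\delta .
\end{equation}

\begin{lemma}\label{lem:notbig}
If $K$ is pseudo-effective and $F\subset\cE_n$ is admissible, then $\mu(F)-\mu(\cE_n)$ is not big.
\end{lemma}

\begin{proof}
For a saturated invertible subsheaf $M\subset\Omega$, let $U_M$ be the set of nonzero nef classes $H$ with $(2M-K)\cdot H>0$. These sets are open in the connected set of all nonzero nef classes. They are pairwise disjoint, because $K-M-M'$ is effective for $M\ne M'$. If they covered that set, a single class $2M-K$ would be positive on all of it, hence big. Then $M$ would be big, contrary to (A). So $\Omega$ is semistable for some nef class $H\ne0$, and by (B) so is each $\Sym^j\Omega$.

Let $I_j\subset\Sym^jT$ be the annihilator of $F^j$, and let $q_j$ be its rank. Invariance under $\theta$ gives $T\cdot I_{j-1}\subset I_j$ for $1\le j\le n$. Multiplying a nonzero space of binary forms by all linear forms strictly increases its dimension. Hence $q_j\ge q_{j-1}+1$ whenever $q_{j-1}>0$. Since $q_{j-1}\le j$, the ratio $q_j/(j+1)$ is nondecreasing, so $\rk F^j/(j+1)$ is nonincreasing.

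The mean of $j$ for the weights $\rk F^j$ is therefore at most its mean $2n/3$ for the weights $j+1$. We have $c_1(F^j)\cdot H\le\frac j2(\rk F^j)\,K\cdot H$ and $K\cdot H\ge0$. Thus $\mu(F)\cdot H\le\frac n3K\cdot H=\mu(\cE_n)\cdot H$.
\end{proof}

\section{Main construction}

In this section $(X,D)$ is any pair and $C\not\subset D$ is an irreducible curve. Let $\Sigma$ be the reduced divisor $\eta^{-1}(D)$. Define the line subbundle
\[
M_C=\ker\bigl(\eta^*\Omega\to\omega_{\widetilde C}(\Sigma)\bigr).
\]
The image of this map has degree at most $-e_{C\setminus D}$, so
\begin{equation}\label{eq:MC}
\deg M_C\ge K\cdot C+e_{C\setminus D}.
\end{equation}

\subsection{Fractional modifications}
Let $E$ be a graded Higgs bundle of rank $r$ on $(X,D)$. Let $S\subset\eta^*E$ be a line subbundle, contained in one graded piece, such that
\begin{equation}\label{eq:S}
\theta(S)\subset\eta^*E\otimes M_C .
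\end{equation}
For a saturated subsheaf $F\subset E$, put $\epsilon_F=1$ if the fibre of $F$ contains that of $S$ at a general point of $C$, and $\epsilon_F=0$ otherwise.

\begin{proposition}\label{prop:mod}
Let $a\in(0,1]$ be rational. There exist
\begin{itemize}
\item a pair $(W,B)$ with a faithful action of a group $G$ of finite order $N$;
\item a $G$-invariant morphism $p\colon W\to X$ with $\mathbb C(W)^G=\mathbb C(X)$ and $p^{-1}(D)\subset B$;
\item a $G$-equivariant graded Higgs bundle $E'$ of rank $r$ on $(W,B)$, containing $p^*E$ as an equivariant graded Higgs subsheaf,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(i)] Let $F\subset E$ be saturated, and let $F'\subset E'$ be the saturated subsheaf generically equal to $p^*F$. Then $p_*c_1(F')=N(c_1(F)+\epsilon_FaC)$.
\item[(ii)] $\frac1N\ch_2(E')\ge\ch_2(E)+a\deg S-\frac{a^2}2\deg M_C$.
\item[(iii)] If $S=\eta^*M$ for a line subbundle $M$ of a graded piece of $E$, then $E'=p^*E+p^*M(\Theta)$ for an effective divisor $\Theta$ with $p_*\Theta=NaC$.
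\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: making the branches smooth.}
Blowing up a double point of $D$, and taking the reduced preimage as the new boundary, replaces $\Omega$ by its pull-back. It does not change $M_C$, and the statement for the new pair implies the statement for the old one. After finitely many such blow-ups, $C$ contains no double point of $D$.

By Bertini's theorem, choose a smooth curve $H_1$ passing through the singular points of $C\setminus D$, avoiding $C\cap D$, tangent to no branch of $C$, and such that $D+H_1$ has simple normal crossings. Let $m$ be a common multiple of the local intersection numbers with $D+H_1$ of the branches of $C$ meeting it. Choose a general very ample curve $H_2$ such that $D+H_1+H_2$ is divisible by $m$ in $\operatorname{Pic}X$. Let $p_1\colon X_1\to X$ be the associated cyclic cover of degree $m$. The normal surface $X_1$ is smooth along the reduced curve $C_1=p_1^*C$.

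We claim that every analytic branch of $C_1$ is smooth, and has an equation $f$ such that $df$ is a section of $p_1^*\Omega$ generating the pull-back of $M_C$ along the branch. This is clear where $p_1$ is \'etale. At any other point of $C_1$, choose coordinates $(x,y)$ on $X$ and $(s,y)$ on $X_1$ with $x=s^m$. A branch of $C$ has the form $x=t^k$, $y=\varphi(t)$, with $k\mid m$. The branches above it have equations
\[
f=y-\varphi(t),\qquad\text{where }t=\zeta s^{m/k},\ \zeta^k=1,
\]
and
\[
df=dy-\frac{t\varphi'(t)}k\,\frac{dx}x .
\]
This proves the claim if $\{x=0\}\subset D$. Otherwise the branch is not tangent to $\{x=0\}$, so $\operatorname{ord}\varphi\ge k$. Then $t\varphi'(t)/x$ is holomorphic, and the claim follows again.

Consequently the normalization $\widetilde C_1\to X_1$ is an immersion, and its conormal bundle is the pull-back of $M_C$.

\smallskip
\emph{Step 2: the surface $W$.}
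Let $l$ be the denominator of $a$. Take a resolution $X_2\to X_1$ on which the preimage of $C$ has simple normal crossings. Cover $X_2$ by finitely many affine open sets on which all components of this preimage are principal, and adjoin $l$-th roots of their equations to $\mathbb C(X_2)$. Take the Galois closure over $\mathbb C(X)$, with group $G$. By equivariant resolution, this field has a smooth projective $G$-model $W$ which dominates $X_2$ and on which $B=p^{-1}(C\cup D)$ has simple normal crossings. Write $q\colon W\to X_1$ for the induced map.

Let $U$ be a small neighbourhood of a point of $C_1$, and let $f_1,f_2,\dots$ be the equations of the branches from Step 1. By construction, the divisors $\Gamma_i=a\operatorname{div}(q^*f_i)$ on $q^{-1}(U)$ are integral. Since $a\le1$,
\begin{equation}\label{eq:fi}
f_i\,\cO(\Gamma_i)\subset\cO .
\end{equation}

\smallskip
\emph{Step 3: the bundle $E'$.}
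Over $U$, choose a nowhere vanishing section $e_i$ of the appropriate graded piece of $p_1^*E$ which generates $S$ along the $i$-th branch. Put
\[
E^\circ=p^*E+\sum_i\cO(\Gamma_i)\,e_i .
\]
The section $e_i$ is unique up to a unit and a multiple of $f_i$. By \eqref{eq:fi}, $E^\circ$ is independent of the choices. These sheaves therefore glue to a graded coherent sheaf, equal to $p^*E$ outside $p^{-1}(C)$. It is algebraic by GAGA. It is $G$-equivariant because $G$ acts on $X_1$ and permutes the branches of $C_1$.

By \eqref{eq:S} and Step 1, there are sections $e_i'$ of $p_1^*E$ and $\psi_i$ of $p_1^*(E\otimes\Omega)$ with
\[
\theta(e_i)=e_i'\otimes df_i+f_i\psi_i=f_i\Bigl(e_i'\otimes\frac{df_i}{f_i}+\psi_i\Bigr).
\]
Hence $\theta(E^\circ)\subset p^*E\otimes\Omega^1_W(\log B)$, again by \eqref{eq:fi}. The double dual $E'$ of $E^\circ$ is thus an equivariant graded Higgs bundle on $(W,B)$.

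Over a general point of $C$ there is only one branch, and $F$ is a subbundle. If $\epsilon_F=1$, we can choose $e_1$ in $p_1^*F$, and then $F'=p^*F+\cO(\Gamma_1)e_1$ there. If $\epsilon_F=0$, then $e_1$ together with a basis of $F$ is part of a basis of $E$, and $F'=p^*F$ there. So $c_1(F')=p^*(c_1(F)+\epsilon_FaC)$ modulo curves contracted by $p$. This proves (i).

For (iii), take every $e_i$ to be a local generator of $M$. Then $\Theta$ is locally the componentwise maximum of the $\Gamma_i$.

\smallskip
\emph{Step 4: proof of (ii).}
Over $q^{-1}(U)$, the projective scheme $\widetilde C_1\times_{X_1}W$ is the disjoint union of the divisors $\operatorname{div}(q^*f_i)$. Let $\Gamma$ be its closed subscheme given by the disjoint union of the $\Gamma_i$, and let $\iota\colon\Gamma\to W$ be the natural finite map. The sheaves $\cO(\Gamma_i)|_{\Gamma_i}$ glue to a line bundle $\mathcal N$. The curve $\Gamma$ is Gorenstein, with $\omega_\Gamma=\iota^*\omega_W\otimes\mathcal N$.

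The cycle $[\Gamma]$ pushes forward to $Na[\widetilde C]$. By Step 1, $\mathcal N^{l}$ is the pull-back of $M_C^{-al}$. Writing $S_\Gamma$ for the pull-back of $S$, we get
\[
\deg S_\Gamma=Na\deg S,\qquad\deg\mathcal N=-Na^2\deg M_C .
\]
Put $\mathcal T=\iota_*(S_\Gamma\otimes\mathcal N)$. Computing its Euler characteristic by Riemann--Roch on $W$ and on $\Gamma$ gives
\[
\ch_2(\mathcal T)-\tfrac12K_W\cdot\iota_*[\Gamma]=\deg(S_\Gamma\otimes\mathcal N)-\tfrac12\deg\omega_\Gamma .
\]
Therefore
\begin{equation}\label{eq:T}
\ch_2(\mathcal T)=N\Bigl(a\deg S-\frac{a^2}2\deg M_C\Bigr).
\end{equation}

Over $q^{-1}(U)$ we have $\mathcal T=\bigoplus_i(\cO(\Gamma_i)/\cO)\,e_i$. Summation defines a global surjection $\mathcal T\to E^\circ/p^*E$. Its kernel $\mathcal R$ is supported on the fibres of $q$ over the singular points of $C_1$.

Near one such fibre, filter $\mathcal R$ by its intersections with the partial direct sums. The $i$-th graded piece embeds in $\cO(\Gamma_i)/\cO$ and is supported on the fibre. It therefore has the form $\mathcal I(R)/\cO_W$, where $R$ is a divisor supported on the fibre and $\mathcal I$ is an ideal of finite colength. Its second Chern character is $R^2/2-\operatorname{length}(\cO_W/\mathcal I)$. This is non-positive, because $R$ is contracted by $p$. Thus $\ch_2(\mathcal R)\le0$.

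Since $E'/E^\circ$ has finite length, we conclude that
\[
\ch_2(E')\ge\ch_2(E^\circ)\ge N\ch_2(E)+\ch_2(\mathcal T).
\]
Together with \eqref{eq:T}, this proves (ii).
\end{proof}

\subsection{Two numerical consequences}

\begin{corollary}\label{cor:disc}
In the situation of Proposition \ref{prop:mod},
\begin{equation}\label{eq:disc}
\frac1N\Delta(E')\le\Delta(E)-2a\bigl(r\deg S-c_1(E)\cdot C\bigr)+a^2\bigl(C^2+r\deg M_C\bigr).
\end{equation}
If the right-hand side is negative, there is an admissible subsheaf $F\subset E$ such that the class
\begin{equation}\label{eq:zeta}
\frac{c_1(F)+\epsilon_FaC}{\rk F}-\frac{c_1(E)+aC}r
\end{equation}
is big.
\end{corollary}

\begin{proof}
By (i), $c_1(E')=p^*(c_1(E)+aC)+R$ with $p_*R=0$. The Hodge index theorem gives $c_1(E')^2\le N(c_1(E)+aC)^2$, and \eqref{eq:disc} follows from (ii).

If $\Delta(E')<0$, apply Lemma \ref{lem:unstable} to $E'$. By Galois descent at the generic point, the resulting subsheaf is $F'$ for some admissible $F\subset E$. The push-forward of the big class $\mu(F')-\mu(E')$ is big, and by (i) it equals $N$ times \eqref{eq:zeta}.
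\end{proof}

When the conormal direction extends to a line subbundle on the surface, the term $C^2$ disappears.

\begin{corollary}\label{cor:leaf}
Let $V\subset\Omega$ be a locally free subsheaf of rank two with $c_1(V)$ pseudo-effective. Let $0\to M\to V\to L\to0$ be an exact sequence with $M$ and $L$ line bundles, and suppose that $\eta^*M\to\eta^*\Omega$ factors through $M_C$. Then, for every rational $a\in(0,1]$,
\[
3c_2(V)-c_1(V)^2-a(2M-L)\cdot C+a^2\deg M_C\ge0 .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:mod} to $E=V\oplus\cO_X$ and $S=\eta^*M$. Then $E'=V'\oplus\cO_W$, where the Higgs field embeds $V'$ in $\Omega^1_W(\log B)$. By (iii) there is an exact sequence
\[
0\to p^*M(\Theta)\to V'\to p^*L\to0 .
\]
We have $\ch_2(V')-N\ch_2(V)=Na\,M\cdot C+\Theta^2/2$, so (ii) gives $\Theta^2\ge-Na^2\deg M_C$. On the other hand, Lemma \ref{lem:bmy} gives
\[
0\le3c_2(V')-c_1(V')^2=N\bigl(3c_2(V)-c_1(V)^2-a(2M-L)\cdot C\bigr)-\Theta^2 .\qedhere
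\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $K$ is pseudo-effective. Fix a number $\chi\ge-e_{C\setminus D}$, which will eventually be $\chi_C$, and put
\[
d=K\cdot C,\qquad\nu=d-\chi,\qquad\xi=2d-3\chi=2\nu-\chi,\qquad\rho=\deg M_C-\nu .
\]
By \eqref{eq:MC}, $\rho\ge0$.

The line subbundle $S=M_C^n\subset\eta^*\Sym^n\Omega$ satisfies \eqref{eq:S} for $E=\cE_n$. With $r=\binom{n+2}2$, we have $r\deg S-c_1(\cE_n)\cdot C=nr(\xi/3+\rho)$. The coefficient of $\rho$ on the right of \eqref{eq:disc} is $ar(a-2n)<0$. By \eqref{eq:chern}, that side is therefore at most
\[
\Psi_n(a)=\frac{n(n+3)r^2}{18}\,\delta-\frac{2nr}3\,a\xi+a^2(C^2+r\nu).
\]
For $n=1$ the modified bundle is $V'\oplus\cO_W$ with $p^*\Omega\subset V'\subset\Omega^1_W(\log B)$. Lemma \ref{lem:bmy} then gives
\begin{equation}\label{eq:one}
\Psi_1(a)=2\delta-2a\xi+a^2(C^2+3\nu)\ge0\qquad(a\in(0,1]\cap\mathbb Q).
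\end{equation}
For $\chi=-e_{C\setminus D}$ this is \cite[Theorem 1.1(i)]{Sa}. For larger $n$ we must study the destabilizing subsheaves.

\subsection{Curves tangent to a multivalued foliation}
Let $\pi\colon Y\to X$ be the bundle of lines in $\Omega$, with tautological sequence $0\to M\to\pi^*\Omega\to L\to0$. Then
\[
\pi_*M^{-j}=\Sym^jT,\qquad K_Y+\pi^*D\sim\pi^*K+M-L\sim2M .
\]
The subbundle $M_C$ lifts $\eta$ to $Y$. The image $\widehat C$ is birational to $C$ and satisfies
\[
M\cdot\widehat C=\nu+\rho,\qquad L\cdot\widehat C=\chi-\rho .
\]

\begin{lemma}\label{lem:web}
Let $j\le n$, and let $0\ne I\subset\Sym^jT$ be a saturated subsheaf whose local sections vanish on $\widehat C$. Suppose that, for some real number $b$,
\[
-\mu(I)\cdot C\le b,\qquad C^2>\max\{0,\ n(2b-d)\}.
\]
Then $\widehat C$ lies on an irreducible surface $Z\sim-kM+\pi^*A$ which is smooth at a general point of $\widehat C$, with $1\le k\le n$ and $A\cdot C\le b$.
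\end{lemma}

\begin{proof}
The curve $C$ is nef, so $d\ge0$. The hypothesis implies
\begin{equation}\label{eq:large}
C^2>i(2b-d)\qquad(0\le i\le n).
\end{equation}
We take slopes with respect to $C$. Replacing $I$ by its maximal destabilizing subsheaf, we may assume that $I$ is semistable. It is still saturated, hence locally free.

Let $Z_0\sim-k_0M+\pi^*A_0$ be the divisorial part, possibly empty, of the zero scheme of $\pi^*I\to M^{-j}$. Since $I$ is saturated, every component of $Z_0$ dominates $X$. Any effective divisor of class $-kM+\pi^*A$ gives an inclusion $\cO_X(-A)\subset\Sym^kT$, so $A\cdot C\ge0$ by (C). Division by the equation of $Z_0$ gives an inclusion
\[
I'=I\otimes\cO_X(A_0)\subset\Sym^iT,\qquad i=j-k_0 .
\]
By (C) we have $\mu(I')\cdot C\le0$. It follows that $0\le A_0\cdot C\le b$ and $\mu(I')\cdot C\ge-b$. In particular, every component of $Z_0$ satisfies the required bounds on $k$ and $A\cdot C$.

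Suppose that $\widehat C\not\subset Z_0$. Then the sections of $I'$ vanish on $\widehat C$. They have no common divisorial zero on $Y$, so $i\ge1$, and the generic fibre of $I'$ contains two coprime binary forms. Hence the image $J$ of the multiplication map
\[
I'\otimes\Sym^{i-1}T\longrightarrow\Sym^{2i-1}T
\]
has full rank $2i$. Its sections vanish on $\widehat C$, so the support of the cokernel contains $C$. Thus
\[
\mu(J)\cdot C\le-\frac{2i-1}2\,d-\frac{C^2}{2i}.
\]
On the other hand, the minimal slope of $T$ is at least $-d$ by (C). So (B) gives $\mu(J)\cdot C\ge-b-(i-1)d$. The two estimates yield $C^2\le i(2b-d)$, contrary to \eqref{eq:large}.

Hence $\widehat C$ lies on a component $Z\sim-kM+\pi^*A$ of $Z_0$. Suppose that $Z$ is singular along $\widehat C$. Then $k\ge2$, and the discriminant of the binary form defining $Z$ vanishes on $C$. This discriminant is a nonzero section of $(2k-2)A-k(k-1)K$. Therefore
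\[
C^2\le(k-1)(2A\cdot C-kd)\le(k-1)(2b-d),
\]
again contrary to \eqref{eq:large}.
\end{proof}

\begin{lemma}\label{lem:webineq}
Let $Z\sim-kM+\pi^*A$, with $k\ge1$, be an irreducible surface which contains $\widehat C$ and is smooth at a general point of it. Then, for every rational $\alpha\in(0,1]$,
\[
k\delta-\alpha\xi+\alpha^2\bigl((2-k)\nu+A\cdot C-\chi\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
Take the minimal resolution of the normalization of $Z$. Then blow up singular points of the reduced preimage of $D$ until it has simple normal crossings. We obtain a pair $(Z',D')$ and a morphism $g\colon Z'\to Y$. The strict transform $C'$ of $\widehat C$ has normalization $\widetilde C$.

We claim that
\[
K_{Z'}+D'\sim g^*(K_Y+Z+\pi^*D)-R\sim g^*(2M+Z)-R,
\]
with $R$ effective and supported over $\operatorname{Sing}Z\cup\pi^{-1}(D)$. On the minimal resolution, the difference between the pull-back of $\omega_Z$ and the canonical divisor pushes forward to the conductor and is relatively anti-nef. It is therefore effective, by the negativity lemma. Replacing the pull-back of $D$ by its reduction only increases $R$. Finally, blowing up a point of multiplicity $m\ge2$ of the reduced boundary adds $m-2$ times the exceptional curve to the pull-back of $R$. This proves the claim. In particular $R\cdot C'\ge0$.

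Consider $V=g^*\pi^*\Omega\subset\Omega^1_{Z'}(\log D')$. It has $3c_2(V)-c_1(V)^2=k\delta$. The image of $\Omega^1_{Z'}(\log D')$ in $\omega_{\widetilde C}(\Sigma)$ contains that of $V$, which has degree $\chi-\rho$. Hence
\[
\deg M_{C'}\le(2M+Z)\cdot\widehat C-(\chi-\rho)=(2-k)\nu+A\cdot C-\chi+(3-k)\rho .
\]
Also $(2M-L)\cdot\widehat C=\xi+3\rho$. Now apply Corollary \ref{cor:leaf} on $(Z',D')$ to $g^*M\subset V$ and $C'$. The total coefficient of $\rho$ is $-3\alpha+(3-k)\alpha^2<0$, so that term may be dropped.
\end{proof}

\subsection{End of the proof}
Take $\chi=\chi_C\ge0$. By hypothesis $0<\xi\le2\nu$. Put
\[
\Phi_n=\frac{n+3}{2n}\Bigl(C^2+\binom{n+2}2\nu\Bigr).
\]
We must show that $\xi^2\le\delta\Phi_n$ for all $n$. We have $\delta\ge0$ and $\Phi_n\to\infty$. It therefore suffices to treat the smallest $n$ at which $\Phi_n$ is minimal. Fix this $n$, and put $r=\binom{n+2}2$ and
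\[
u=\frac{2nr\nu}{3(C^2+r\nu)} .
\]

We first check that $0<u\le1$. By adjunction, $C^2+d=2p_a(C)-2+D\cdot C$. This number is at least $-e_{C\setminus D}$, and it is non-negative because $C$ is not smooth $D$-rational. So $C^2+\nu\ge0$, which settles the case $n=1$. For $n\ge2$ the choice of $n$ gives
\[
0<\Phi_{n-1}-\Phi_n=\frac{3C^2-(2n-3)r\nu}{2n(n-1)} .
\]
In that case $C^2>0$ and $0<u<1$.

Thus the rational number
\[
a=\frac{u\xi}{2\nu}=\frac{nr\xi}{3(C^2+r\nu)}
\]
lies in $(0,1]$, and
\[
\Psi_n(a)=\frac{n^2r^2}{9(C^2+r\nu)}\bigl(\delta\Phi_n-\xi^2\bigr).
\]
Suppose, for a contradiction, that $\xi^2>\delta\Phi_n$. Then $\Psi_n(a)<0$, so $n\ge2$ by \eqref{eq:one}.

Corollary \ref{cor:disc} gives an admissible subsheaf $F\subset\cE_n$ for which \eqref{eq:zeta} is big. If $\epsilon_F=0$, then $\mu(F)-\mu(\cE_n)$ is big, contrary to Lemma \ref{lem:notbig}. So $\epsilon_F=1$. Applying $\theta$ repeatedly, we see that $F^j$ contains $M_C^j$ at a general point of $C$, for every $j\le n$.

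Let $Q=\cE_n/F=\bigoplus_jQ^j$. The class $\frac n3K+\frac arC-\mu(Q)$ is a positive multiple of \eqref{eq:zeta}. Intersecting it with the nef class $C$, and using $d+\xi=3\nu$, we get
\[
\mu(Q)\cdot C\le\frac n3d+\frac arC^2=\frac n3(d+\xi)-a\nu=(n-u)\nu+\frac u2\chi=:b .
\]
Some nonzero $Q^j$ therefore has $\mu(Q^j)\cdot C\le b$. Its dual $I\subset\Sym^jT$ is the annihilator of $F^j$. So $I$ is saturated, its sections vanish on $\widehat C$, and $-\mu(I)\cdot C\le b$.

We check the remaining hypothesis of Lemma \ref{lem:web}. Since $\chi\ge0$ and $u<1$, we have $2b-d\le(2n-1-2u)\nu$. Since $r\ge3n$,
\[
C^2=r\nu\Bigl(\frac{2n}{3u}-1\Bigr)\ge n\nu\Bigl(\frac{2n}u-3\Bigr)>n\nu(2n-1-2u)\ge n(2b-d).
\]
The strict inequality holds because its two sides differ by $2n\nu(1-u)(n/u-1)>0$.

Let $Z\sim-kM+\pi^*A$ be the surface given by Lemma \ref{lem:web}, and put $w=n+2-k-u>1$. Then
\[
(2-k)\nu+A\cdot C-\chi\le(2-k)\nu+b-\chi\le w\nu .
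\]
Lemma \ref{lem:webineq} with $\alpha=\xi/(2w\nu)\in(0,1]$ gives $\xi^2\le4kw\nu\delta$. As $k+w+u=n+2\ge3$, the inequality between arithmetic and geometric means yields
\[
4kwu\le\frac4{27}(n+2)^3\le\frac{(n+1)(n+2)(n+3)}6=\frac{u\,\Phi_n}{\nu}.
\]
Hence $\xi^2\le\delta\Phi_n$, a contradiction. This proves Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:bound} and of the remaining statements}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $d=K\cdot C\ge0$ and $r=\binom{n+2}2$. Inequality \eqref{eq:bound} can be written as
\begin{equation}\label{eq:linear}
2d-3\chi_C\le\frac\tau2\Bigl[\Bigl(1+\frac3n\Bigr)d+(d+rK^2)\Bigr].
\end{equation}
We may assume that $2d>3\chi_C$. By the inequality between arithmetic and geometric means, it suffices to prove
\begin{equation}\label{eq:quad}
(2d-3\chi_C)^2\le\frac{n+3}{2n}\,\delta\Bigl(\frac{d^2}{K^2}+rd\Bigr)=\tau^2\Bigl(1+\frac3n\Bigr)d\,(d+rK^2).
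\end{equation}
If $C$ is not smooth $D$-rational, this follows from Theorem \ref{thm:main} and the Hodge index inequality $C^2\le d^2/K^2$.

If $C$ is smooth $D$-rational, use \eqref{eq:one} with $\chi=-e_{C\setminus D}$ and $a=1$. Here $C^2=-\nu$, so $\delta\ge d+2e_{C\setminus D}>d$. Thus $4d^2\le4\delta d$. This implies \eqref{eq:quad}, because $(n+3)r/(2n)\ge6$.

Finally, suppose that $\tau<2$. Choose an integer $n_0\ge1$ with $3\tau/n_0\le2-\tau$. Taking $n=n_0+\lceil\chi_C^{1/3}\rceil$ in \eqref{eq:bound} gives \eqref{eq:slope}.
\end{proof}

By \eqref{eq:linear}, we may replace $\tau$ in \eqref{eq:bound} by any larger number.

\begin{proof}[Proof of Corollary \ref{cor:two}]
The condition $K^2\ge2e_{X\setminus D}$ is equivalent to $\tau\le1/2$. The stated inequality is \eqref{eq:bound} with $\tau$ replaced by $1/2$.

If $\tau<1/2$, then $3/(2-\tau)<2$. Choose $n$ such that $c=\frac12-\tau-\frac{3\tau}{2n}>0$. By \eqref{eq:bound}, any curve with $K\cdot C>2\chi_C$ satisfies $K\cdot C\le\tau(n+1)(n+2)K^2/(4c)$.
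\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
As in \cite{ACG}, let $X=B_0\times B_0$, where $B_0$ is a compact Shimura curve uniformized by a torsion-free lattice. Put $h=2g(B_0)-2$. Then $K^2=2h^2$ and $\delta=h^2$, so $\tau=1/2$.

Hecke correspondences give irreducible curves $C\subset X$ whose normalizations are \'etale of degree $m$ over both factors, with $m$ arbitrarily large. For these curves
\[
\chi_C=mh,\qquad K\cdot C=2mh,\qquad C^2\le(K\cdot C)^2/K^2=2m^2 .
\]
Hence $(2K\cdot C-3\chi_C)^2=m^2h^2\ge\frac12\delta C^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
If $D$ has $s$ double points, then $K^2=(m-3)^2$ and $e_{X\setminus D}=m^2-3m+3-s$. For $m\ge6$,
\[
\frac{e_{X\setminus D}}{K^2}\le1+\frac3{m-3}+\frac3{(m-3)^2}\le\frac73 .
\]
For $m=5$ we have $s\ge4$, and the ratio is at most $9/4$. For $m=4$ we have $s\ge5$, and it is at most $2$. So $\tau\le\sqrt3$ in all cases. Taking $\tau=\sqrt3$ and $n=20$ in \eqref{eq:bound} gives
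\[
0.138\,K\cdot C\le3\chi_C+200.1\,K^2,
\]
which implies the stated bound.
\end{proof}

\end{document}
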